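\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{Prop}[theorem]{Proposition}

\def\pr{\noindent{\bf Proof. }}
\def\eop{\hspace*{\fill}$\Box$}

\title{The hull of the veronesean Weyl embedding of an orthogonal dual polar space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n$ be the dual polar space of a non-singular quadratic form of Witt index $n\geq 2$ on $V=V(2n+1,\F)$, and let $\tilde\ve_n$ be its veronesean embedding in the Weyl module $V(2\lambda_n)$. Cardinali and Pasini proved that $\tilde\ve_2$ is relatively universal over finite fields of odd order greater than $3$. They conjectured the same for all $n$ and all fields $\F\neq\F_3$ of characteristic different from $2$. We decide the question for every $n$ and every field: $\tilde\ve_n$ is relatively universal if and only if $\ch(\F)\neq 2$, $\F\neq\F_3$ and $\F$ has no non-zero derivation. If $\ch(\F)\neq2$ and $|\F|>3$, the hull of $\tilde\ve_n$ is given by an explicit Pfaffian map into $\bigoplus_jS^j\Omega\otimes\bigwedge^{n-2j}V$, where $\Omega$ is the space of K\"ahler differentials of $\F$. If $\F\neq\F_2$ is perfect of characteristic $2$, the hull lives in the Weyl module of highest weight $2\lambda_n$ for $\mathrm{Sp}(2n,\F)$. Finally, we prove that over $\F_4$ no absolutely universal veronesean embedding of $\Delta_n$ exists, for any $n\geq2$.
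\end{abstract}

\section{Introduction}

\subsection{Veronesean embeddings and their hulls}\label{emb}

We use the terminology of Cardinali and Pasini \cite{CP}. Let $\Gamma$ be a point-line geometry, $W$ a vector space over a field $\F$, and $\ve$ an injective map from the points of $\Gamma$ to the $1$-subspaces of $W$ whose image spans $W$. We write $\ve:\Gamma\to W$ and $\dim(\ve):=\dim(W)$. The map $\ve$ is a {\em projective embedding} if the image of each line is a line of $\PG(W)$. It is a {\em veronesean embedding} if the image of each line $l$ is a non-singular conic and $\ve(p)\not\subseteq\langle\ve(l)\rangle$ whenever $p\notin l$.

We write $\ve_1\geq\ve_2$, and call $\ve_2$ a {\em quotient} of $\ve_1$, if $\ve_2$ is the composite of $\ve_1$ with a semi-linear map. A veronesean embedding is {\em relatively universal} if it is not a proper quotient of another one. It is {\em absolutely universal} if every veronesean embedding of $\Gamma$ over $\F$ is a quotient of it. Each veronesean embedding $\ve$ is a quotient of a unique relatively universal one, called its {\em hull}. The hull lives in the direct sum of all the spaces $\ve(p)$ and $\langle\ve(l)\rangle$, taken modulo the identifications given by the inclusions $\ve(p)\subset\langle\ve(l)\rangle$ for $p\in l$. This is Ronan's construction \cite{Ronan}; see \cite[Section 2.1]{CP3} for the veronesean case.

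We shall work with the dual of this space. It is the space $\cL(\ve)$ of all functions $\bigcup_p\ve(p)\to\F$ which, over each line $l$, agree with a linear form on $\langle\ve(l)\rangle$. If $\ve'\geq\ve$ are both veronesean, then the projection is bijective on the spaces attached to points and lines. So $\ve'$ and $\ve$ have the same hull, and we can identify $\cL(\ve')$ with $\cL(\ve)$. This gives the following criterion.

\begin{itemize}
\item[(H)] A veronesean embedding $\ve':\Gamma\to W'$ with $\ve'\geq\ve$ is the hull of $\ve$ if and only if every element of $\cL(\ve)$ comes from a linear form on $W'$.
\end{itemize}

If $e$ is a projective embedding and $\nu$ is the veronesean map $s\mapsto s\otimes s$, then $\nu\circ e$ is a veronesean embedding. In this case $\cL(\nu\circ e)$ can be identified with the space $\cQ(e)$ of functions $\bigcup_pe(p)\to\F$ that restrict to a quadratic form on $\langle e(l)\rangle$ for every line $l$.

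\subsection{The geometry and the embeddings studied in this paper}\label{geom}

Let $q$ be a non-singular quadratic form of Witt index $n\geq2$ on $V=V(2n+1,\F)$, and put $B(u,v)=q(u+v)-q(u)-q(v)$. The points and lines of the dual polar space $\Delta_n$ are the totally singular subspaces of $V$ of dimension $n$ and $n-1$.

Three veronesean embeddings of $\Delta_n$ are studied in \cite{CP}. The {\em Grassmann embedding} $\ve_n^{\rm gr}$ sends $\langle v_1,\dots,v_n\rangle$ to $\langle v_1\wedge\dots\wedge v_n\rangle$. The {\em veronesean-spin embedding} is $\ve_n^{\rm vs}=\nu\circ\ve_n^{\rm spin}$, where $\ve_n^{\rm spin}$ is the spin embedding. The {\em veronesean Weyl embedding} $\tilde\ve_n$ is given by the orbit of a highest weight vector in the Weyl module $V(2\lambda_n)$ of type $B_n$, which has dimension $\binom{2n+1}{n}$. We have $\ve_n^{\rm vs}\cong\tilde\ve_n$ over every field \cite[Theorem 1]{CP}, and $\ve_n^{\rm gr}\cong\tilde\ve_n$ if $\ch(\F)\neq2$ \cite{CP1}. We denote the hull of $\tilde\ve_n$ by $\hat\ve_n$.

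We also need the dual polar space $\Gamma_n$ of a non-degenerate alternating form on $V(2n,\F)$. Its Grassmann embedding $\ve_n^{\rm sp}$ is projective. If $\F$ is perfect of characteristic $2$, then the projection $V\to V/\mathrm{Rad}(B)$ identifies $\Delta_n$ with $\Gamma_n$, and $\ve_n^{\rm sp}\geq\ve_n^{\rm spin}$ (Blok, Cardinali and De Bruyn \cite{BCDB}). In this case
\begin{equation}\label{spcover}
\nu\circ\ve_n^{\rm sp}\ \geq\ \ve_n^{\rm vs},
\end{equation}
as observed in \cite[Subsection 4.4]{CP}.

Theorems 5, 6 and 7 of \cite{CP} say the following. The embedding $\tilde\ve_2$ is relatively universal if $\F$ is finite of odd order greater than $3$. If $\ch(\F)=2$ and either $n=2$ or $\F$ is perfect, then $\tilde\ve_n$ is not relatively universal. Four questions on universality are left open in \cite[Subsection 1.4]{CP}:

\medskip\noindent
{\em Conjecture} (3): if $\ch(\F)=2$ then $\tilde\ve_n$ is never relatively universal.\\
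{\em Conjecture} (4): if $\ch(\F)\neq2$ and $\F\neq\F_3$ then $\tilde\ve_n$ is relatively universal.\\
{\em Problem} (1): decide whether $\F_3$ is a true exception when $n=2$.\\
{\em Problem} (2): decide whether $\Delta_n$ has an absolutely universal veronesean embedding.

\medskip
For projective embeddings of long-root geometries, derivations of $\F$ are known to obstruct universality. This was discovered by Smith and V\"olklein \cite{SV} and V\"olklein \cite{V}. The hulls of the adjoint embeddings were determined by Cardinali, Giuzzi and Pasini \cite{CGP} in type $A_n$, and by Pasini \cite{Pas} in types $B_n$ ($n\geq3$) and $D_n$. The geometry $\Delta_2$ is explicitly excluded from \cite{Pas}, because its adjoint embedding is veronesean.

\subsection{Results}

Let $\Omega=\Omega_{\F/\mathbb Z}$ be the $\F$-space of K\"ahler differentials and $d:\F\to\Omega$ the universal derivation. Thus $\Omega^*$ is the space of derivations of $\F$. We have $\Omega=0$ precisely when $\F$ is algebraic over $\mathbb Q$ or perfect of positive characteristic. In characteristic $0$, $\dim(\Omega)$ is the transcendence degree of $\F$ over $\mathbb Q$ (see \cite[\S26]{Mats}).

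\begin{theorem}\label{T1}
Let $n\geq2$ and let $\F$ be any field. Then $\tilde\ve_n$ is relatively universal if and only if $\ch(\F)\neq2$, $\F\neq\F_3$ and $\Omega=0$.
\end{theorem}

So Conjecture (3) is true and $\F_3$ is a true exception. Conjecture (4) holds in every rank over finite fields and number fields, and fails in every rank over $\mathbb R$ and $\mathbb C$. Theorem \ref{T1} follows from more precise results on $\hat\ve_n$, which we now state.

Let $\ch(\F)\neq2$. Fix a basis of $V$ and apply $d$ to coordinates, obtaining a map $d:V\to V\otimes\Omega$. Put
\begin{equation}\label{theta}
\theta(u,v):=\tfrac12\bigl(B(u,dv)-B(v,du)\bigr)\in\Omega.
\end{equation}
For $k\leq n$ let $\widehat W_k:=\bigoplus_{0\leq 2j\leq k}S^j\Omega\otimes\bigwedge^{k-2j}V$, where $S^j$ is the $j$-th symmetric power. If $v_1,\dots,v_k$ span a totally singular subspace, put
\begin{equation}\label{eta}
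\eta(v_1\wedge\dots\wedge v_k):=\sum_I\mathrm{sgn}(I)\,\mathrm{Pf}\bigl(\theta(v_i,v_j)\bigr)_{i,j\in I}\otimes\bigwedge_{i\notin I}v_i\ \in\ \widehat W_k.
\end{equation}
Here $I$ runs over the subsets of $\{1,\dots,k\}$ of even size, and $\mathrm{sgn}(I)$ is the sign of the shuffle that puts $I$ before its complement. Pfaffians are computed in the symmetric algebra of $\Omega$.

\begin{theorem}\label{T2}
Let $\ch(\F)\neq2$ and $|\F|>3$. Then $\eta$ defines a veronesean embedding of $\Delta_n$ in $\widehat W_n$, and this embedding is $\hat\ve_n$. In particular, if $m=\dim(\Omega)$ is finite then
\[
\dim(\hat\ve_n)=\sum_{j=0}^{\lfloor n/2\rfloor}\binom{m+j-1}{j}\binom{2n+1}{n-2j},
\]
and otherwise $\hat\ve_n$ is infinite-dimensional.
\end{theorem}

Theorem \ref{T2} is proved in Section \ref{sec2}. The shape of $\widehat W_n$ was suggested by the Kirillov--Reshetikhin modules of current algebras (Chari and Moura \cite{CM}; see \cite{BCFM} for several variables), but our proof is elementary and does not use them.

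In characteristic $2$, let $V^{\rm sp}(2\lambda_n)$ be the Weyl module of highest weight $2\lambda_n$ for $\mathrm{Sp}(2n,\F)$. By Weyl's formula its dimension is
\[
c_n:=\prod_{1\leq i\leq j\leq n}\frac{i+j+4}{i+j}\qquad(c_2=14,\ c_3=84,\ c_4=594).
\]

\begin{theorem}\label{T3}
Let $\ch(\F)=2$ and $|\F|>2$.\\
(1) If $\F$ is perfect, then $\hat\ve_n$ is the embedding of $\Delta_n=\Gamma_n$ given by the orbit of a highest weight vector of $V^{\rm sp}(2\lambda_n)$. In particular, $\dim(\hat\ve_n)=c_n$.\\
(2) If $\F$ is not perfect, then $\dim(\hat\ve_n)\geq c_n$.
\end{theorem}

Theorem \ref{T3} is proved in Section \ref{sec3}. Over $\F_2$ the dimension of $\hat\ve_n$ is just the number of points of $\Delta_n$ \cite[Subsection 4.1]{CP}. Over $\F_3$, known results on incidence matrices give the following.

\begin{Prop}\label{P4}
If $\F=\F_3$ then $\dim(\hat\ve_n)\geq\frac38(3^n+1)(3^{n-1}+1)$. Equality holds for $n=2$, where the dimension is $15$.
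\end{Prop}

Our last result shows that the answer to Problem (2) is negative in general, in every rank.

\begin{theorem}\label{T5}
Let $\F=\F_4$ and $n\geq2$. Then $\Delta_n$ has a veronesean embedding whose hull is not $\hat\ve_n$. Hence $\Delta_n$ has no absolutely universal veronesean embedding.
\end{theorem}

Proposition \ref{P4} and Theorems \ref{T1} and \ref{T5} are proved in Section \ref{sec4}.

\subsection{Open problems}

We do not settle the following questions.\\
(1) Is the bound of Proposition \ref{P4} attained for $n\geq3$?\\
(2) What is the exact dimension of $\hat\ve_n$ over a non-perfect field of characteristic $2$?\\
(3) Does $\Delta_n$ have an absolutely universal veronesean embedding when $|\F|\neq2,4$?

\section{Proof of Theorem \ref{T2}}\label{sec2}

In this section $\ch(\F)\neq2$ and $|\F|>3$. We first show that in rank $2$ the failure of linearity is measured by a single derivation. Applied in residues, this gives commuting operators $\delta_\omega$, $\omega\in\Omega$. We then show that only the linear functions are killed by all of them, and deduce the theorem.

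\subsection{Preliminaries}

\subsubsection{Notation}

Throughout the section $U$ is a {\em split space}, that is, a non-degenerate quadratic space of dimension $N$ and Witt index $\lfloor N/2\rfloor$. We still write $q$ and $B$ for its forms. A split space of even dimension is called {\em hyperbolic}.

For $0\leq k\leq N/2$, let $C_k(U)$ be the set of $k$-vectors $v_1\wedge\dots\wedge v_k$ with $\langle v_1,\dots,v_k\rangle$ totally singular, zero included. We put $C_0(U)=\F$. A {\em function} on $C_k(U)$ always means an $\F$-valued function with $f(tx)=tf(x)$ for $t\in\F$. It is {\em linear} if it extends to a linear form on $\bigwedge^kU$.

A non-zero $y\in C_j(U)$ represents a subspace $[y]$, and $U_y:=[y]^\perp/[y]$ is split of dimension $N-2j$. A function $f$ on $C_k(U)$, with $k\geq j$, gives the function $f_y(z):=f(y\wedge z)$ on $C_{k-j}(U_y)$. For $k\geq 1$ put
\[
\cL_k(U):=\{f\mid f_y\mbox{ is linear for every non-zero }y\in C_{k-1}(U)\},
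\]
and let $\cL_0(U)$ be the space of all functions on $C_0(U)$. All elements of $\cL_0(U)$ and $\cL_1(U)$ are linear, and $\cL_n(V)=\cL(\ve_n^{\rm gr})$.

Every hyperbolic $4$-space $H$ will be identified, in some fixed way, with $\F^2\otimes\F^2$, so that $B(a\otimes b,a'\otimes b')=\det(a,a')\det(b,b')$. With $b_1,b_2$ the natural basis of $\F^2$, put
\[
r(a):=(a\otimes b_1)\wedge(a\otimes b_2),\qquad r'(a):=(b_1\otimes a)\wedge(b_2\otimes a)\qquad(a\in\F^2).
\]
These bivectors represent the lines of the two reguli of $H$. They are quadratic in $a$, and their six coefficients form a basis of $\bigwedge^2H$. Hence:
\begin{itemize}
\item[(R)] A function $f$ on $C_2(H)$ is linear if and only if $f\circ r$ and $f\circ r'$ are quadratic forms on $\F^2$.
\end{itemize}

\subsubsection{Three lemmas on linear functions}

The first lemma is known (see \cite{CP1} for odd $N$).

\begin{lemma}\label{span}
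The set $C_k(U)$ spans $\bigwedge^kU$.
\end{lemma}
\pr Take a basis consisting of mutually orthogonal hyperbolic pairs $e_i,e_i'$ and, if $N$ is odd, a vector $e_0$ orthogonal to them. Up to sign, a product of $k$ basis vectors is a product of factors $e_i$, $e_i'$, $e_i\wedge e_i'$ and $e_0$ with distinct indices. As $k\leq\lfloor N/2\rfloor$, we can assign to each factor of the last two kinds its own unused index $j\geq1$. Then $e_i\wedge e_i'$ is in the span of $C_2(\langle e_i,e_i',e_j,e_j'\rangle)$, and $e_0$ is in the span of $C_1(\langle e_0,e_j,e_j'\rangle)$. Multiplying out gives the claim. \eop

\bigskip

So a linear function has a unique linear extension, which we denote by the same letter. For $c\in\F^*$ let $T_c$ be the orthogonal sum of a hyperbolic plane and a $1$-space $\langle y\rangle$ with $q(y)=c$.

\begin{lemma}\label{points}
Let $N\geq4$. A function $h$ on $C_1(U)$ is linear in each of the following cases.\\
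(1) It is linear on every totally singular $2$-space.\\
(2) For some $c\in\F^*$, it is linear on $C_1(T)$ for every subspace $T\cong T_c$ of $U$.
\end{lemma}
\pr Case (1) is the relative universality of the natural embedding of a non-degenerate quadric (Tits \cite[8.6]{Tits}). For $N=4$ it is the universal property of $\F^2\otimes\F^2$.

We reduce (2) to (1). Let $\langle u,v\rangle$ be a totally singular $2$-space. Choose a singular vector $u'\perp v$ with $B(u,u')=1$, and a hyperbolic plane $P\subseteq\langle u,u'\rangle^\perp$ containing $v$. For $x\in P$ the vector $p(x):=u+x-q(x)u'$ is singular. If $y\in P$ and $q(y)=c$ then
\[
p(x+ty)=p(x)+t\,\bigl(y-B(x,y)u'\bigr)-t^2c\,u',
\]
and the three coefficients span a copy of $T_c$. Therefore $g(x):=h(p(x))+q(x)h(u')$ is affine on every line of $P$ with direction $y$. In suitable coordinates on $P$, the vectors with $q(y)=c$ are the pairs $(s,c/s)$. As $|\F|>3$, two of them are independent. Hence $g$, and with it $h\circ p$, is given by a polynomial of total degree at most $2$.

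Since $p(tv)=u+tv$, we get $h(u+tv)=\alpha_0+\alpha_1t+\alpha_2t^2$ for suitable scalars $\alpha_i$. By symmetry, $h(tu+v)=\beta_0+\beta_1t+\beta_2t^2$. From $h(u+tv)=th(t^{-1}u+v)$ we obtain
\[
\alpha_2t^3+(\alpha_1-\beta_0)t^2+(\alpha_0-\beta_1)t-\beta_2=0\qquad\mbox{for all }t\in\F^*.
\]
As $|\F^*|\geq4$, we have $\alpha_2=0$ and $\alpha_1=\beta_0$. Thus $h(u+tv)=h(u)+th(v)$. \eop

\bigskip

We can always write $U=U'\perp\langle x\rangle$ with $U'$ split. For $f\in\cL_k(U)$ with $k\geq1$, define a function $f^x$ on $C_{k-1}(U')$ by $f^x(y):=f_y(x)$ for $y\neq0$.

\begin{lemma}\label{pascal}
Let $N>2k$ and $f\in\cL_k(U)$. If $f^x$ and the restriction of $f$ to $C_k(U')$ are linear, then $f$ is linear.
\end{lemma}
\pr We have $\bigwedge^kU=\bigwedge^kU'\oplus(\bigwedge^{k-1}U')\wedge x$. So, after subtracting a linear function, we may assume that both given functions vanish. Every element of $C_k(U)$ has the form $y\wedge v$ with $0\neq y\in C_{k-1}(U')$. The linear form $f_y$ on $U_y=U'_y\perp\langle x\rangle$ vanishes on $x$ and on the singular vectors of $U'_y$. These vectors span $U'_y$, because $\dim(U'_y)\geq2$. Hence $f=0$. \eop

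\subsection{The case $k=2$}

Given a basis of $U$, define $\theta$ by (\ref{theta}), and let $(B_{ij})$ be the Gram matrix of the basis. If $B(u,v)=0$, then applying $d$ gives $B(u,dv)=-B(v,du)-\sum u_iv_j\,dB_{ij}$. Hence
\begin{equation}\label{thetalin}
\theta(u,\cdot)\mbox{ is $\F$-linear on }u^\perp.
\end{equation}
As $\theta$ is skew-symmetric, it is bilinear and alternating on each totally singular subspace. So for $D\in\Omega^*$ the formula $\theta_D(u\wedge v):=D(\theta(u,v))$ defines an element $\theta_D$ of $\cL_2(U)$. A change of basis alters $d:U\to U\otimes\Omega$ by an $\F$-linear map. It therefore alters $\theta_D$ only by a linear function.

For a hyperbolic $4$-space $H\subseteq U$, a function $f$ on $C_2(U)$ and $t\in\F$, put
\[
\partial^H_tf:=f(r(1,t))-(1-t)f(r(1,0))-tf(r(1,1))-t(t-1)f(r(0,1)).
\]
This vanishes if $f\circ r$ is a quadratic form, and in particular if $f$ is linear. With respect to a basis containing the four vectors $b_i\otimes b_j$ we have $\theta_D(r(1,t))=D(dt)$ and $\theta_D(r(0,1))=0$. Consequently, for any choice of the basis,
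\begin{equation}\label{detect}
\partial_t^H\theta_D=D(dt).
\end{equation}

\begin{prop}\label{rank2}
Let $N\geq5$ and $f\in\cL_2(U)$. Then there is a unique $D_f\in\Omega^*$ such that $f-\theta_{D_f}$ is linear. Moreover, $D_f(dt)=\partial^H_tf$ for every hyperbolic $4$-space $H\subseteq U$ and every $t\in\F$.
\end{prop}
For $N\geq6$ this is a statement on projective embeddings of long-root geometries, and is essentially contained in \cite{CGP} and \cite{Pas}. The veronesean case is $N=5$, and we derive the other cases from it.

\medskip
\pr In view of (\ref{detect}), only the existence of $D_f$ needs proof.

Let $N=5$. Write $U=H\perp\langle x\rangle$ with $H$ hyperbolic, and put $c=q(x)$. Let $w\in H$ with $q(w)=-c$, and put $T=w^\perp\cap H$. The vectors $w\pm x$ are singular, and for non-zero $y\in C_1(T)$ we have
\[
f_y(w)\pm f^x(y)=f(y\wedge(w\pm x))=-f_{w\pm x}(y).
\]
So both $f^x$ and $y\mapsto f_y(w)$ are linear on $C_1(T)$. By Witt's theorem, every copy of $T_c$ in $H$ arises from some such $w$. Thus $f^x$ is linear, by Lemma \ref{points}(2).

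Put $\phi=f\circ r$ and $\phi'=f\circ r'$. Let $g\in\mathrm{GL}(2,\F)$ have determinant $-c$, and take $w=b_1\otimes gb_2-b_2\otimes gb_1$, so that $q(w)=-c$. Whenever $\det(a,a')=1$ we have $w=a\otimes ga'-a'\otimes ga$. Both terms are singular and orthogonal to $y=a\otimes ga$. Hence $y\in C_1(T)$ and
\[
f_y(w)=-c\,\phi(a)-\phi'(ga).
\]
By the previous paragraph, this is a quadratic form in $a$. For $\gamma\in\mathrm{SL}(2,\F)$, compare this fact for $g\gamma$ and $a$ with the same fact for $g$ and $\gamma a$. We find that
\begin{equation}\label{cocycle}
\phi\circ\gamma-\phi\mbox{ is a quadratic form, for every }\gamma\in\mathrm{SL}(2,\F).
\end{equation}
After subtracting a linear function from $f$, we may assume that $\phi$ vanishes at $(1,0)$, $(0,1)$ and $(1,1)$. Put $\varphi(t)=\phi(1,t)$, and note that $\phi$ is homogeneous of degree $2$.

For $\alpha\in\F$, the function $\phi(s,t+\alpha s)-\phi(s,t)$ is a quadratic form by (\ref{cocycle}). It takes the value $0$ at $(0,1)$ and $\varphi(\alpha)$ at $(1,0)$. So $\varphi(t+\alpha)-\varphi(t)-\varphi(\alpha)$ is linear in $t$. By symmetry there is a constant $\kappa$ with
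\begin{equation}\label{add}
\varphi(t+\alpha)=\varphi(t)+\varphi(\alpha)+\kappa\alpha t.
\end{equation}
For $\alpha\neq0$, the quadratic form $\phi(\alpha^{-1}s,\alpha t)-\phi(s,t)$ vanishes at $(1,0)$ and $(0,1)$. It is therefore equal to $\alpha^{-2}\varphi(\alpha^2)st$, which gives
\begin{equation}\label{mult}
\varphi(\alpha^2t)=\alpha^2\varphi(t)+t\varphi(\alpha^2).
\end{equation}
By (\ref{add}), $\varphi(t)+\varphi(-t)=\kappa t^2$. Adding the cases $t=1$ and $t=-1$ of (\ref{mult}) now yields $\kappa\alpha^4=\kappa\alpha^2$. As $|\F|>3$, we get $\kappa=0$, so $\varphi$ is additive. Every element of $\F$ is a difference of two squares, so (\ref{mult}) shows that $\varphi$ is a derivation. Write $\varphi(t)=D(dt)$ with $D\in\Omega^*$.

Replace $f$ by $f-\theta_D$. Then $\phi$ is a quadratic form. So is $\phi'$, since $c\phi+\phi'\circ g$ is one. By (R), $f$ is linear on $C_2(H)$. By Lemma \ref{pascal}, $f$ is linear.

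Now let $N\geq6$ and $U=U'\perp\langle x\rangle$ with $U'$ split. By induction, after subtracting some $\theta_D$, we may assume that $f$ is linear on $C_2(U')$. Let $H\subseteq U'$ be a hyperbolic $4$-space. Then $\partial^H_tf=0$ for all $t$, so $f$ is linear on $C_2(H\perp\langle x\rangle)$ by the case $N=5$. Hence $f^x$ is linear on $C_1(H)$. Every totally singular $2$-space of $U'$ lies in some such $H$. So $f^x$ is linear by Lemma \ref{points}(1), and $f$ is linear by Lemma \ref{pascal}. \eop

\subsection{The operators $\delta_\omega$}

Let $k\geq2$, $N>2k$ and $f\in\cL_k(U)$. For non-zero $z\in C_{k-2}(U)$ we have $f_z\in\cL_2(U_z)$ and $\dim(U_z)\geq5$. So, for $\omega\in\Omega$, we can define a function $\delta_\omega f$ on $C_{k-2}(U)$ by
\[
(\delta_\omega f)(z):=D_{f_z}(\omega).
\]
It depends linearly on both $\omega$ and $f$. The construction commutes with taking residues: $(\delta_\omega f)_y=\delta_\omega(f_y)$. If $H$ is a hyperbolic $4$-space orthogonal to $[z]$, then Proposition \ref{rank2} gives
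\begin{equation}\label{four}
(\delta_{dt}f)(z)=\partial_t^H(f_z)=\sum_{i=1}^4\alpha_i\,f(z\wedge r_i),
\end{equation}
where the scalars $\alpha_i$ and the non-zero bivectors $r_i\in C_2(H)$ depend only on $H$ and $t$.

\begin{lemma}\label{commute}
We have $\delta_\omega f\in\cL_{k-2}(U)$. If $k\geq4$ then $\delta_\omega\delta_{\omega'}f=\delta_{\omega'}\delta_\omega f$ for all $\omega,\omega'\in\Omega$.
\end{lemma}
\pr We may take $\omega=dt$ and $\omega'=dt'$. The first claim is trivial for $k=2$. Otherwise, passing to residues, we may assume that $k=3$ and $N\geq7$, and we must show that $\delta_{dt}f$ is linear. For some $c$, the space $U$ contains the orthogonal sum of a copy of $T_c$ and a hyperbolic $4$-space. By Witt's theorem, every subspace $T\cong T_c$ is then orthogonal to a hyperbolic $4$-space $H$. By (\ref{four}), $\delta_{dt}f$ agrees on $C_1(T)$ with $\sum\alpha_if_{r_i}$, which is linear. Now apply Lemma \ref{points}(2).

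For the second claim we may likewise assume that $k=4$ and $N\geq9$. Choose orthogonal hyperbolic $4$-spaces $H$ and $H'$. Use (\ref{four}) with $H$ for $\delta_{dt}$ and with $H'$ for $\delta_{dt'}$. In either order, the value at $1\in C_0(U)$ is $\sum_{i,j}\alpha_i\alpha'_jf(r_i\wedge r'_j)$, since bivectors commute. \eop

\bigskip

The next proposition determines the common kernel of the operators $\delta_\omega$. The case $N=2k$ is included for the sake of the induction.

\begin{prop}\label{kernel}
Let $k\geq2$ and $N\geq2k$. Let $f$ be a function on $C_k(U)$ such that $f_z$ is linear for every non-zero $z\in C_{k-2}(U)$. Then $f$ is linear.
\end{prop}
\pr We use induction on $N$. There is nothing to prove if $k=2$, so let $k\geq3$. Clearly $f\in\cL_k(U)$. Write $U=U'\perp\langle x\rangle$ with $U'$ split.

We first show that $f^x$ is linear. For non-zero $z\in C_{k-2}(U')$ we have $(f^x)_z(v)=f_z(v\wedge x)$, so $f^x\in\cL_{k-1}(U')$. Let $0\neq w\in C_{k-3}(U')$. Then $\dim(U'_w)\geq5$, so there is a hyperbolic $4$-space $H\subseteq U'$ orthogonal to $[w]$. Taking orthogonal spaces in $U$, the space $(H+[w])^\perp/[w]$ is split of dimension $N-2k+2\geq2$. Hence $x$ is a sum of singular vectors $u_j\in(H+[w])^\perp$. For $\xi\in C_2(H)$ we get
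\[
(f^x)_w(\xi)=\sum_jf(w\wedge\xi\wedge u_j)=\sum_jf(w\wedge u_j\wedge\xi).
\]
By the hypothesis on $f$, this is linear in $\xi$. So $\partial^H_t$ kills $(f^x)_w$ for all $t$, and $(f^x)_w$ is linear by Proposition \ref{rank2}. By induction, $f^x$ is linear.

If $N>2k$, then $f$ is linear on $C_k(U')$ by induction, and Lemma \ref{pascal} finishes the proof.

Let $N=2k$. The maximal totally singular subspaces of $U$ fall into two families. Write $f=f_++f_-$, with each summand supported on one family. In each residue $U_z$ of dimension $4$ the two families give the two reguli. So, by (R), $f_+$ and $f_-$ also satisfy the hypothesis, and $(f_+)^x$ and $(f_-)^x$ are linear.

Every non-zero element of $C_k(U)$ has the form $y\wedge u$ with $y\in C_{k-1}(U')$. In the hyperbolic plane $U_y$ we have $x=\alpha u+u'$, where $y\wedge u'$ belongs to the other family, and $\alpha\neq0$ because $q(x)\neq0$. If $y\wedge u$ lies in the family supporting $f_\pm$, then $(f_\pm)^x(y)=\alpha f_\pm(y\wedge u)$. Hence $f_\pm$ is determined by $(f_\pm)^x$. So the functions that satisfy the hypothesis form a space of dimension at most $2\binom{2k-1}{k-1}=\binom{2k}{k}$. By Lemma \ref{span}, the linear functions already form a subspace of that dimension. \eop

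\subsection{End of the proof}

The map $\theta$ is bilinear and alternating on each totally singular subspace. So the right side of (\ref{eta}) is multilinear and alternating in $v_1,\dots,v_k$ on such a subspace, and $\eta$ is well defined on $C_k(V)$. By (\ref{thetalin}), for fixed $v_1,\dots,v_{k-1}$ the same expression is linear in $v_k\in\langle v_1,\dots,v_{k-1}\rangle^\perp$. We thus have linear maps
\[
\Phi:\widehat W_k^*\to\cL_k(V),\qquad\Phi(\mu)=\mu\circ\eta\qquad(0\leq k\leq n).
\]
For $\mu\in\widehat W_k^*$ and $\omega\in\Omega$, define $\mu\omega\in\widehat W_{k-2}^*$ by $(\mu\omega)(\xi)=\mu(\omega\cdot\xi)$, where $\omega$ multiplies the symmetric factor.

\begin{lemma}\label{intertwine}
If $2\leq k\leq n$ then $\delta_\omega\Phi(\mu)=\Phi(\mu\omega)$.
\end{lemma}
\pr Let $z=v_1\wedge\dots\wedge v_{k-2}\neq0$ and let $H$ be a hyperbolic $4$-space orthogonal to $[z]$. In (\ref{eta}) take $v_{k-1}=a\otimes b_1$ and $v_k=a\otimes b_2$, and expand the Pfaffians. The terms containing $\theta(v_{k-1},v_k)$ add up to $\theta(v_{k-1},v_k)\cdot\eta(z)$. By (\ref{thetalin}), all other terms are bilinear in $(v_{k-1},v_k)\in H\times H$. So they are quadratic in $a$, and $\partial_t^H$ kills them. By (\ref{detect}) and (\ref{four}), $(\delta_{dt}\Phi(\mu))(z)=\mu(dt\cdot\eta(z))$. \eop

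\begin{prop}\label{bij}
The map $\Phi:\widehat W_n^*\to\cL_n(V)$ is bijective.
\end{prop}
\pr For each $k$, choose a linear projection $\pi$ of $\cL_k(V)$ onto its subspace of linear functions. Define $\Psi:\cL_n(V)\to\widehat W_n^*$ by
\[
\Psi(f)(\omega_1\cdots\omega_j\otimes\xi):=\pi(\delta_{\omega_1}\cdots\delta_{\omega_j}f)(\xi),\qquad\xi\in{\textstyle\bigwedge^{n-2j}}V.
\]
This is well defined by Lemma \ref{commute}.

Let $f\neq0$, and take a non-zero function $g=\delta_{\omega_1}\cdots\delta_{\omega_j}f$ with $j\leq n/2$ as large as possible. If $n-2j\leq1$ then $g$ is linear. Otherwise $\delta_\omega g=0$ for all $\omega$, and $g$ is linear by Propositions \ref{rank2} and \ref{kernel}. So $\pi(g)=g\neq0$. Hence $\Psi$ is injective.

Call $S^j\Omega\otimes\bigwedge^{n-2j}V$ the summand of degree $j$. Suppose that $\mu\in\widehat W_n^*$ vanishes in all degrees greater than $j$. By Lemma \ref{intertwine}, $\delta_{\omega_1}\cdots\delta_{\omega_j}\Phi(\mu)$ is the linear function $\xi\mapsto\mu(\omega_1\cdots\omega_j\otimes\xi)$, and all longer products of the operators kill $\Phi(\mu)$. So $\Psi\Phi(\mu)-\mu$ vanishes in all degrees greater than $j-1$. Thus $\Psi\Phi-\mathrm{id}$ is nilpotent and $\Psi\Phi$ is bijective. It follows that $\Psi$ is surjective, hence bijective, and so is $\Phi$. \eop

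\bigskip

The injectivity of $\Phi$ means that $\eta(C_n(V))$ spans $\widehat W_n$. For non-zero $y\in C_{n-1}(V)$, the map $v\mapsto\eta(y\wedge v)$ extends linearly to the $3$-space $V_y$. This extension is injective, because its component of degree $0$ is $y\wedge v$. So $\eta$ maps the lines of $\Delta_n$ onto non-singular conics. The projection onto degree $0$ carries $\eta$ to $\ve_n^{\rm gr}$, and $\eta$ inherits the remaining properties of a veronesean embedding from $\ve_n^{\rm gr}$. By the surjectivity of $\Phi$ and criterion (H), $\eta$ is the hull of $\ve_n^{\rm gr}\cong\tilde\ve_n$. This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}\label{sec3}

We first determine the hull of $\nu\circ\ve_n^{\rm sp}$ over any field with $|\F|>3$. The characteristic plays a role only in Subsection \ref{end3}. We write $\K$ for an algebraic closure of $\F$, and $\cQ_n$ for $\cQ(\ve_n^{\rm sp})$.

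\subsection{Preliminaries}\label{prel3}

Let $X$ be the Lagrangian Grassmannian over $\F$ in its Pl\"ucker embedding. Its rational points are the points of $\Gamma_n$. The space $H^0(X,\cO(2))$ has dimension $c_n$ over every field. Its dual is $V^{\rm sp}(2\lambda_n)$, and evaluation at a point fixed by a Borel subgroup is a highest weight vector (Jantzen \cite[II.2.13, II.4.6, II.5.11]{Jan}). We shall prove the following.

\begin{prop}\label{symp}
If $|\F|>3$, then the restriction map $H^0(X,\cO(2))\to\cQ_n$ is bijective.
\end{prop}

Fix a point $\infty$ of $\Gamma_n$. The points at distance $n$ from it form the {\em big cell}. They are represented by the vectors $p(A)$, where $A$ is a symmetric $n\times n$ matrix and $p(A)$ is the wedge of the rows of $(I\,|\,A)$. For $f\in\cQ_n$ we write $f(A)$ for $f(p(A))$.

For a column vector $y\neq0$, the vector $p(A+t\,yy^T)$ is affine in $t$ and runs through all but one of the points of a line. Every line that meets the big cell arises in this way. So $f(A+t\,yy^T)$ has degree at most $2$ in $t$.

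A point at distance $i<n$ from $\infty$ lies on a line whose other points, at least three in number, have distance $i+1$. Hence $f$ is determined by its values on the big cell. Let $Y_0$ consist of the natural basis vectors $e_i$ of $\F^n$ and the sums $e_i+e_j$ for $i<j$. The matrices $yy^T$ with $y\in Y_0$ form a basis of the space of symmetric matrices, and $f$ has degree at most $2$ in each of the corresponding coordinates. In particular, $\cQ_n$ is finite-dimensional.

A section of $\cO(2)$ is likewise given on the big cell by a polynomial of degree at most $2$ in each of these coordinates. As $|\F|>2$, the map of Proposition \ref{symp} is injective. It remains to prove that $\dim(\cQ_n)\leq c_n$.

\subsection{The case $n=2$}

\begin{lemma}\label{quad}
Every $f\in\cQ_2$ is the restriction of a quadratic form in the Pl\"ucker coordinates.
\end{lemma}
\pr Let $A$ have diagonal entries $a,b$ and off-diagonal entry $z$. In suitable coordinates $(w,a,b,z,u)$ we have $p(A)=(1,a,b,z,ab-z^2)$, and $\Gamma_2$ is the quadric $wu=ab-z^2$.

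The hyperplanes $z=0$ and $z=w$ meet this quadric in grids $G_0$ and $G_1$. On each grid, $f$ is quadratic along both reguli. So it is a form of bidegree $(2,2)$, that is, the restriction of a quadratic form. After subtracting a quadratic form, we may assume that $f=0$ on $G_0$. On $G_1$ the function $f$ then vanishes on the two lines $z=0$, so it equals $z\ell$ for a linear form $\ell$. After subtracting $z\ell$, we have $f=0$ on $G_0\cup G_1$.

For $s\in\F^*$, let $R_s$ be the rank one matrix with $(a,b,z)=(s,s^{-1},1)$. Then
\[
p(A+tR_s)=p(A)+t\,(0,\ s,\ s^{-1},\ 1,\ as^{-1}+bs-2z).
\]
On this line $f$ vanishes for $t=-z$ and for $t=1-z$. Putting $\gamma_s(\xi)=f(0,s,s^{-1},1,\xi)$, we obtain
\[
f(A)=z(z-1)\,\gamma_s(as^{-1}+bs-2z)\qquad\mbox{for all $A$ and all }s\in\F^*.
\]
Fix $z\neq0,1$ and $s$ with $s^2\neq1$. Then $\gamma_1(a+b-2z)=\gamma_s(as^{-1}+bs-2z)$ for all $a,b$, and the two arguments vary independently. So $\gamma_1$ is a constant $\gamma$. Thus $f=\gamma z(z-w)$ on the big cell, and hence everywhere. \eop

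\subsection{Proof of Proposition \ref{symp}}

For a symmetric matrix $S$ over $\F$, the translation $p(A)\mapsto p(A+S)$ is induced by a symplectic transformation. So we have an operator $\tau(S)$ on $\cQ_n$, with $(\tau(S)f)(A)=f(A+S)$. The evaluations $f\mapsto f(A)$ span $\cQ_n^*$. Hence the matrix entries of $\tau(S)$ are linear combinations of functions $S\mapsto f(A+S)$.

In particular, for $y\in Y_0$ there is an operator-valued polynomial $\tau_y(t)$ of degree at most $2$ with $\tau_y(t)=\tau(t\,yy^T)$ for $t\in\F$. Consider the identities
\[
\tau_y(s+t)=\tau_y(s)\tau_y(t),\qquad\tau_y(s)\tau_{y'}(t)=\tau_{y'}(t)\tau_y(s).
\]
They have degree at most $2$ in each variable and hold on $\F^2$, so they hold formally. Thus
\[
\rho\Bigl(\sum_{y\in Y_0}t_y\,yy^T\Bigr):=\prod_{y\in Y_0}\tau_y(t_y)
\]
extends $\tau$ to a polynomial representation, on $\cQ_n\otimes\K$, of the additive group of symmetric matrices over $\K$.

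\begin{lemma}\label{degree}
For every $y\in\K^n$, the polynomial $\rho(t\,yy^T)$ has degree at most $2$ in $t$.
\end{lemma}
\pr Let $Z\subseteq\K^n$ be the set of vectors with this property. It contains $Y_0$. We shall use the following remark twice. If $y_1,y_2,y_3$ are pairwise independent vectors of a $2$-space $P\subseteq\K^n$, then there are quadratic forms $q_i$ on $P$ such that $yy^T=\sum q_i(y)\,y_iy_i^T$ for all $y\in P$.

\medskip\noindent
(a) {\em If a $2$-space $Y\subseteq\F^n$ contains three pairwise independent vectors $y_i\in Z$, then $Y\otimes\K\subseteq Z$.}

Let $S$ run through the span of the matrices $y_iy_i^T$. A basis of $Y$ identifies $S$ with a symmetric $2\times2$ matrix $S_0$. For fixed $A$, the vectors $p(A+S)$ represent the big cell of a subgeometry isomorphic to $\Gamma_2$, with Pl\"ucker coordinates $(1,S_0,\det S_0)$. To see this, use a symplectic transformation to reduce to $A=0$ and $Y=\langle e_1,e_2\rangle$.

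By Lemma \ref{quad}, the entries of $\tau(S)$ are quadratic forms in $(1,S_0,\det S_0)$. These forms define a polynomial map $\rho_Y$, which has degree at most $2$ along the direction $yy^T$ for every $y\in Y\otimes\K$. Evaluated at $\sum t_i\,y_iy_i^T$, both $\rho$ and $\rho_Y$ have degree at most $2$ in each $t_i$, and they agree for $t_i\in\F$. So they agree identically, and (a) follows.

\medskip\noindent
(b) {\em We have $Y\otimes\K\subseteq Z$ for every $2$-space $Y\subseteq\F^n$.}

By (a), it suffices to show that $\F^n\subseteq Z$. This amounts to the $3$-generation of projective spaces in \cite[Proposition 4.2]{CP}. Explicitly, we use induction on the size of the support of $y\in\F^n$. If it is at most $2$, apply (a) to $e_i$, $e_j$ and $e_i+e_j$. Otherwise write $y=u_1+u_2+u_3$, with non-zero summands of disjoint supports, and put $y'=u_2+\alpha u_3$ with $\alpha\in\F\setminus\{0,1\}$. The vectors $y'$, $y-y'$ and $\alpha y-y'$ are pairwise independent and have smaller support than $y$. So (a) applies to $\langle y,y'\rangle$.

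\medskip\noindent
(c) {\em If a $2$-space $P\subseteq\K^n$ contains $13$ pairwise independent vectors of $Z$, then $P\subseteq Z$.}

Let $y_1,y_2,y_3$ be three of them. For $y\in P$, the polynomial $\rho(t\,yy^T)=\prod_i\rho(tq_i(y)\,y_iy_i^T)$ has degree at most $6$ in $t$. For $3\leq j\leq6$, the coefficient of $t^j$ is a binary form in $y$ of degree $2j\leq12$. It has $13$ distinct projective zeros, so it vanishes.

\medskip
Finally let $y\in\K^n$. We use induction on the dimension $m$ of the $\F$-span of the coordinates of $y$. If $m\leq2$ then $y\in Z$ by (b). Otherwise write $y=\sum_{i=1}^m\xi_iu_i$, where the $u_i\in\F^n$ are independent and the $\xi_i\in\K$ are independent over $\F$. The vectors
\[
(\alpha\xi_2+\beta\xi_3)u_1+\sum_{i\geq2}\xi_iu_i\qquad(\alpha,\beta\in\F)
\]
lie in $Z$ by induction. They are pairwise independent, they lie in $\langle y,u_1\rangle$, and there are $|\F|^2\geq16$ of them. So $y\in Z$ by (c). \eop

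\bigskip

For $0\neq f\in\cQ_n\otimes\K$ put $P_f(A):=(\rho(A)f)(0)$. This polynomial extends $A\mapsto f(A)$ to the big cell of $X_\K$, so it is not zero. By Lemma \ref{degree}, it has degree at most $2$ on every line $A+t\,yy^T$ over $\K$.

Let $w$ be the Pl\"ucker coordinate with $w(p(A))=1$. Its zero set in $X_\K$ is the complement of the big cell. This is an irreducible divisor $X_0$, in which the points at distance $n-1$ from $\infty$ are dense. Each such point lies on a line that meets the big cell, and $w$ restricts to a non-zero linear form on that line. In particular, $w$ vanishes to order one along $X_0$.

Let $m$ be the order of the pole of $P_f$ along $X_0$. As $X_\K$ is smooth, $w^mP_f$ is a global section of $\cO(m)$ that does not vanish identically on $X_0$. Choose a point at distance $n-1$ where it is non-zero, and a line through that point meeting the big cell. On this line $P_f$ has degree exactly $m$. Hence $m\leq2$.

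So $f\mapsto w^2P_f$ embeds $\cQ_n\otimes\K$ linearly in $H^0(X_\K,\cO(2))$. Thus $\dim(\cQ_n)\leq c_n$, and Proposition \ref{symp} follows.

\subsection{End of the proof}\label{end3}

Let $\ch(\F)=2$ and $|\F|>2$. By Proposition \ref{symp}, the hull of $\nu\circ\ve_n^{\rm sp}$ lives in $H^0(X,\cO(2))^*=V^{\rm sp}(2\lambda_n)$, and it sends each point to the evaluation at that point. If $\F$ is perfect, this hull is $\hat\ve_n$ by (\ref{spcover}). This proves part (1) of Theorem \ref{T3}.

Now let $\F$ be non-perfect, hence infinite, and let $\widehat W$ be the codomain of $\hat\ve_n$. Let $\cQ_\K$ be the space $\cQ(\ve_n^{\rm spin})$ formed over $\K$. By part (1) it has dimension $c_n$. An element $g\in\cQ_\K$ restricts to a $\K$-valued function on the $\F$-rational pure spinors, quadratic on every line of $\Delta_n$. So $g$ defines an $\F$-linear map $\widehat W\to\K$.

Over $\K$, the projection from $\mathrm{Rad}(B)$ is a bijective morphism from the variety of maximal totally singular subspaces onto $X_\K$. By (\ref{spcover}) and Proposition \ref{symp}, if $g\neq0$ then the zero set of $g$ is the preimage of the zero set of a non-zero section of $\cO(2)$. So it is a proper closed subset. The $\F$-rational points are Zariski dense, because $\F$ is infinite and the variety has a dense open cell which is an affine space over $\F$. Hence $\cQ_\K$ embeds $\K$-linearly in $\mathrm{Hom}_\F(\widehat W,\K)$. Thus $\dim(\widehat W)\geq c_n$, which proves part (2).

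\section{Universality}\label{sec4}

\subsection{Proof of Proposition \ref{P4}}

Let $\F=\F_3$. An element of $\cQ(\ve_n^{\rm spin})$ takes the same value at $s$ and $-s$, so it is a function on the points of $\Delta_n$. A function on the four points of $\PG(1,3)$ comes from a quadratic form if and only if its values add up to $0$. Therefore $\dim(\hat\ve_n)$ is the number of points minus the $3$-rank of the point-line incidence matrix $M$ of $\Delta_n$.

The $3$-rank of $M$ is at most its rational rank, which equals the rational rank of $MM^T$. We have $MM^T=A+\frac{3^n-1}{2}I$, where $A$ is the adjacency matrix of the dual polar graph $B_n(3)$. By \cite[Theorem 9.4.3]{BCN}, the matrix $A$ has the eigenvalue $-\frac{3^n-1}{2}$ with multiplicity $\frac38(3^n+1)(3^{n-1}+1)$. The inequality follows.

For $n=2$ the geometry is the symplectic quadrangle $W(3,3)$, which has $40$ points. For an odd prime $p$, the incidence matrix of $W(3,p)$ has $p$-rank $1+p(p+1)^2/2$ (de Caen and Moorhouse; see Chandler, Sin and Xiang \cite{CSX}). Hence $\dim(\hat\ve_2)=40-25=15$.

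\subsection{Proof of Theorem \ref{T1}}

If $\ch(\F)\neq2$ and $|\F|>3$, then by Theorem \ref{T2} the embedding $\tilde\ve_n$ is relatively universal if and only if $\widehat W_n=\bigwedge^nV$. As $n\geq2$, this means that $\Omega=0$.

If $\F=\F_3$, the bound of Proposition \ref{P4} exceeds $\binom{2n+1}{n}$. Indeed $15>10$, and for $n\geq3$ the bound is greater than $9^n/8>4^n>\binom{2n+1}{n}$.

Let $\ch(\F)=2$. The case $\F=\F_2$ is covered by \cite[Theorem 7]{CP}. Otherwise $\dim(\hat\ve_n)\geq c_n$ by Theorem \ref{T3}. Weyl's formula for $B_n$ gives
\[
\dim(\tilde\ve_n)=\prod_{1\leq i\leq j\leq n}\frac{i+j+1}{i+j-1}.
\]
This is less than $c_n$, because $\frac{m+1}{m-1}\leq\frac{m+4}{m}$ for $m\geq2$, with equality only for $m=2$. This completes the proof of Theorem \ref{T1}.

\subsection{Proof of Theorem \ref{T5}}

Let $\F=\F_4$, so that $\Delta_n=\Gamma_n$. We use a classical property of $\PG(2,4)$. If one point of a non-singular conic is replaced by the nucleus, the result consists of five points, no three of them collinear. So it is again a non-singular conic. We shall make this replacement on many lines at once.

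Put $E=\bigwedge^nV(2n,\F)$, and represent the points of $\Delta_n$ by their Pl\"ucker vectors $s\in E$. Fix a non-zero vector $v\in V(2n,\F)$, and let $\Sigma$ be the set of points that contain $v$. Define a linear map $\pi:E\to E$ by $\pi(s)=v\wedge\iota(s)$, where $\iota$ is the contraction with a linear form of kernel $v^\perp$.

Let $s$ represent a point $L$. If $L\in\Sigma$ then $\pi(s)=0$. Otherwise $\pi(s)$ represents $\langle v,L\cap v^\perp\rangle$, which is the only point of $\Sigma$ collinear with $L$. In particular, as $n\geq2$, some lines miss $\Sigma$ and some meet it in exactly one point. All other lines are contained in $\Sigma$.

Let $s^{(2)}$ be the vector obtained by squaring the coordinates of $s$ in a fixed basis of $E$. Put
\[
\beta(s):=(s^{(2)},\,s\otimes\pi(s))\in E\oplus(E\otimes E).
\]
Note that $\beta(s)$ is a linear function of $s\otimes s$. For the point $L$ represented by $s$, define
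\[
\ve'(L):=\begin{cases}\langle\beta(s)\rangle&\mbox{if }L\notin\Sigma,\\ \langle(0,\,s\otimes s)\rangle&\mbox{if }L\in\Sigma.\end{cases}
\]

\begin{lemma}\label{exotic}
The map $\ve'$ is a veronesean embedding of $\Delta_n$ in the span of its image.
\end{lemma}
\pr A line contained in $\Sigma$ is clearly mapped onto a non-singular conic. Let $l$ be any other line, spanned in $E$ by $s_1$ and $s_2$. Then
\[
\beta(as_1+bs_2)=a^2\beta(s_1)+b^2\beta(s_2)+ab\,(0,n_l),
\]
where $n_l:=s_1\otimes\pi(s_2)+s_2\otimes\pi(s_1)\neq0$. The three vectors on the right are independent. So $\beta$ maps $l$ onto a non-singular conic $C_l$ with nucleus $\langle(0,n_l)\rangle$. The nucleus is the only point of the plane $\langle C_l\rangle$ whose first component is zero.

If $l$ misses $\Sigma$, then $\ve'(l)=C_l$ and the tensor $n_l$ has rank $2$. If $l$ meets $\Sigma$ in one point $R$, we can take $s_2=\pi(s_1)$. Then $n_l=s_2\otimes s_2$, so $\ve'(R)$ is the nucleus of $C_l$. Hence $\ve'(l)$ is again a non-singular conic of the plane $\langle C_l\rangle$.

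Now let $l$ be any line, let $s$ represent a point $L$, and suppose that $\ve'(L)\subseteq\langle\ve'(l)\rangle$. We show that $L\in l$.
\begin{itemize}
\item If $L\notin\Sigma$, the first components show that $l\not\subseteq\Sigma$ and $s^{(2)}\in\langle s_1^{(2)},s_2^{(2)}\rangle$. So $s\in\langle s_1,s_2\rangle$.
\item If $L\in\Sigma$ and $l\not\subseteq\Sigma$, then $s\otimes s$ is proportional to $n_l$. So $n_l$ has rank $1$, and $L$ is the point of $l\cap\Sigma$.
\item If $L\in\Sigma$ and $l\subseteq\Sigma$, then $L\in l$ because $\nu\circ\ve_n^{\rm sp}$ is a veronesean embedding.
\end{itemize}
Given two distinct points, some line contains the first but not the second. So $\ve'$ is also injective. \eop

\bigskip

Suppose that the hull of $\ve'$ is $\hat\ve_n$. By (\ref{spcover}), $\hat\ve_n$ is also the hull of $\nu\circ\ve_n^{\rm sp}$. The two projections are semi-linear and are bijective on the plane of each line. So there is a single automorphism $\sigma$ of $\F_4$ with the following property. For every line $l\not\subseteq\Sigma$, some $\sigma$-semi-linear collineation of $\langle C_l\rangle$ maps $\langle\beta(s)\rangle$ to $\ve'(L)$ for all points $L\in l$, where $s$ represents $L$.

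Take a line that misses $\Sigma$. The collineation then fixes all five points of $C_l$. If $\sigma\neq1$, its fixed points would form a subplane $\PG(2,2)$, and any five points of that subplane include three collinear ones. So $\sigma=1$.

Now take a line that meets $\Sigma$ in one point. The collineation is linear and fixes four points of $C_l$, so it is the identity. But it maps the fifth point of $C_l$ to the nucleus. This contradiction shows that $\ve'$ and $\tilde\ve_n$ have different hulls. An absolutely universal veronesean embedding would be the hull of both, so none exists. This proves Theorem \ref{T5}.

\end{document}
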